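\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of a Two-Weight Boundedness Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the weighted good-$\lambda$ inequality of S.~Yang and Z.~Yang for a pair of functions $(F,f)$, and of the resulting boundedness criteria in weighted Lebesgue, weighted Lorentz, (Lorentz--)Morrey, and variable Lebesgue spaces. The local decomposition of $F$ is used only to bound the averages of a single truncation of $F$. One Vitali selection and the weak type $(1,1)$ inequality then give the good-$\lambda$ inequality, and finitely many repetitions of this step give the norm estimates, with no absorption argument. The original statements of the norm estimates lack a decay assumption on $F$ and, in the variable exponent case with a finite upper exponent, an assumption on the exponent. We supply both and show that neither can be omitted.

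\smallskip
\noindent 2020 {\it Mathematics Subject Classification.} 42B25, 42B35, 46E30.

\noindent{\it Key words and phrases.} good-$\lambda$ inequality, two-weight inequality, truncation, Lorentz space, Morrey space, variable Lebesgue space.
\end{abstract}

\section{Introduction}\label{s1}

Many estimates in harmonic analysis and partial differential equations are obtained by splitting a function, on every ball, into a small part and a part with higher integrability. This method originates with Caffarelli and Peral \cite{cp98} and was developed by Shen \cite{sh05,sh07}, Auscher \cite{a07}, and Auscher and Martell \cite{am07}. S.~Yang and Z.~Yang \cite{yy} used it to formulate a two-weight boundedness criterion. Our purpose is to simplify the proofs of their main results, \cite[Theorems on $(F,f)$ in Section 1]{yy}.

We begin with some notation. For $\gamma\in[0,1)$ and a measurable function $h$ on $\rn$, let
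$$\cm_\gamma(h)(x):=\sup_{B\ni x}|B|^\gamma\fint_B|h|,\qquad \cm:=\cm_0,$$
where $B$ runs over the open balls and $\fint_B$ denotes the mean over $B$. A \emph{weight} is a non-negative locally integrable function that is not almost everywhere zero. For $s\in(1,\infty]$, a weight $\omega$ belongs to $RH_s$ if
$$[\omega]_{RH_s}:=\sup_B\left(\fint_B\omega^s\right)^{1/s}\left(\fint_B\omega\right)^{-1}<\infty.$$
A mean with exponent $\infty$ is always read as an essential supremum.

The central result is the following weighted good-$\lambda$ inequality from \cite{yy}.

\begin{theorem}\label{t1}
Let $\gamma\in[0,1)$, $p_1,p_2\in(0,\infty)$, $p_3\in(\max\{p_1,p_2\},\infty]$, and $F,f\in L^1_{\rm loc}(\rn)$. Let $C_1,C_2>0$ and $\epsilon\ge0$. Suppose that on every ball $B$ there are measurable functions $F_B$ and $R_B$ such that $|F|\le|F_B|+|R_B|$ on $B$ and, for all $x_1,x_2\in B$,
\begin{align}
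\left(\fint_B|R_B|^{p_3}\right)^{\frac1{p_3}}
&\le C_1\left\{[\cm(|F|^{p_1})(x_1)]^{\frac1{p_1}}+[\cm_\gamma(|f|^{p_2})(x_2)]^{\frac1{p_2}}\right\},\label{HR}\\
\left(\fint_B|F_B|^{p_1}\right)^{\frac1{p_1}}
&\le\epsilon[\cm(|F|^{p_1})(x_1)]^{\frac1{p_1}}+C_2[\cm_\gamma(|f|^{p_2})(x_2)]^{\frac1{p_2}}.\label{HF}
\end{align}
For $\lambda>0$, put
$$E(\lambda):=\{\cm(|F|^{p_1})>\lambda\},\qquad D(\lambda):=\{\cm_\gamma(|f|^{p_2})>\lambda^{p_2/p_1}\}.$$
Let $s\in(1,\infty]$, $\omega\in RH_s$, and $a\in(1,p_3/p_1)$. Then there is a $\beta_0\ge1$, depending only on $n,p_1,p_3,a,C_1,s$, and $[\omega]_{RH_s}$, with the following property. For every $\beta\ge\beta_0$ there are $\epsilon_0>0$ and $\kappa_0\in(0,1)$, depending only on $p_1,p_3,a,C_2$, and $\beta$, such that, if $\epsilon<\epsilon_0$ and $\kappa\in(0,\kappa_0)$, then
\begin{equation}\label{GL}
\omega(E(\beta\lambda))\le\beta^{-\frac{(s-1)a}{s}}\omega(E(\lambda))+\omega(D(\kappa\lambda))\qquad\text{for all }\lambda>0.
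\end{equation}
\end{theorem}

The proof in \cite{yy}, like those of the related results in \cite{a07,am07,sh07,sh20}, starts from a Whitney or dyadic decomposition of $E(\lambda)$. It then localizes $\cm$ to each piece, splits $F$ inside the maximal operator, and applies two maximal theorems, one in $L^1$ and one in $L^{p_3/p_1}$, with a separate argument for $p_3=\infty$. The variants based on Vitali's lemma \cite{w03,ad16} also localize and split the maximal function.

We run the stopping argument on a different function, the truncation
$$h:=|F|^{p_1}\one_{\{|F|^{p_1}>\beta\lambda/2\}}.$$
The set $E(\beta\lambda)$ is covered by balls on which $h$ has a large mean. We enlarge them until this mean has dropped by a prescribed factor. Assumptions \eqref{HR} and \eqref{HF} then say directly that each enlarged ball lies in $E(\lambda)$ or in $D(\kappa\lambda)$. Thus Theorem \ref{t1} needs no decomposition of $E(\lambda)$, no localization lemma, no maximal theorem beyond $L^1$, and no case distinction on $p_3$.

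The individual tools are known. Truncation at half the level goes back to Wiener \cite{w39}. For $\omega\equiv1$, Lemma \ref{cover} amounts to the weak type $(1,1)$ inequality combined with Stein's converse \cite{s69}, and similar families of balls at two levels appear in proofs of John--Nirenberg inequalities \cite{abky}. The closest earlier argument that we know is that of Acerbi and Mingione \cite{acm}. They combine an exit time, Vitali's lemma, and an estimate of the integral over a high level set, but their exit time is defined by the untruncated function and the data.

To state the norm estimates, we recall the spaces and the weight condition involved.

\begin{definition}
Let $q\in(0,\infty)$, $t\in(0,\infty]$, and $\theta\in[0,n]$.
\begin{itemize}
\item[(i)] For $\varphi:(0,\infty)\to[0,\infty]$, let $N_{q,t}(\varphi):=\|\lambda\varphi(\lambda)^{1/q}\|_{L^t(d\lambda/\lambda)}$. The \emph{weighted Lorentz space} $L^{q,t}_\omega$ has the quasi-norm $\|f\|_{L^{q,t}_\omega}:=N_{q,t}(\lambda\mapsto\omega(\{|f|>\lambda\}))$. Up to a constant factor, $L^{q,q}_\omega$ is $L^q_\omega:=L^q(\omega\,dx)$. We omit $\omega$ when $\omega\equiv1$.
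\item[(ii)] The \emph{Lorentz--Morrey space} $L^{q,t;\theta}$ has the quasi-norm
$$\|f\|_{L^{q,t;\theta}}:=\sup_{x\in\rn,\,R>0}R^{\frac{\theta-n}q}\|f\one_{B(x,R)}\|_{L^{q,t}},$$
and $\cm^\theta_q:=L^{q,q;\theta}$ is the \emph{Morrey space}.
\item[(iii)] Let $p(\cdot):\rn\to(0,\infty)$ be measurable, with essential infimum $p_-$ and essential supremum $p_+$. The \emph{variable Lebesgue space} $L^{p(\cdot)}$ has the quasi-norm
$\inf\{\lambda>0:\int_{\rn}|f(x)/\lambda|^{p(x)}\,dx\le1\}$.
\end{itemize}
\end{definition}

\begin{definition}
Let $1<P\le Q<\infty$. For two weights, we write $(\omega,v)\in\mathcal W(P,Q)$ if there is a doubling Young function $\Phi$ such that
\begin{equation}\label{bump}
\int_1^\infty\left[\frac{y^{P'}}{\Phi(y)}\right]^{P-1}\frac{dy}y<\infty
\quad\text{and}\quad
\sup_B\left(\fint_B\omega\right)\|v^{-1/P}\|_{\Phi,B}^Q<\infty,
\end{equation}
where $\|h\|_{\Phi,B}:=\inf\{\lambda>0:\fint_B\Phi(|h|/\lambda)\le1\}$.
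\end{definition}

The pair $F\equiv1$, $f\equiv0$ satisfies \eqref{HR} and \eqref{HF}, with $R_B=1$ and $F_B=0$. Hence no norm estimate can hold without a restriction on $F$ at infinity. We assume that, for some $\eta>1/p_3$,
\begin{equation}\label{decay}
\left(\fint_{B(0,R)}|F|^{p_1}\right)^{1/p_1}=O(R^{-n\eta})\qquad\text{as }R\to\infty.
\end{equation}
For example, this holds with $\eta=1/p_0$ if $F\in L^{p_0}$ for some $p_0\in[p_1,p_3)$.

In the next two theorems, each assertion holds for all $\epsilon$ below a positive threshold. The threshold and the constant $C$ depend only on $n,C_1,C_2,\eta$, and the exponents and weights in that assertion. In particular, they do not depend on $F$, $f$, or the constant implicit in \eqref{decay}.

\begin{theorem}\label{t2}
Let $F$ and $f$ be as in Theorem \ref{t1} with $\gamma=0$, assume \eqref{decay}, and let $q\in(\max\{p_1,p_2\},p_3)$, $t\in(0,\infty]$, and $s\in((p_3/q)',\infty]$.
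\begin{itemize}
\item[\rm(i)] If $\omega\in RH_s$ and $(\omega,v)\in\mathcal W(q/p_2,q/p_2)$, then $\|F\|_{L^q_\omega}\le C\|f\|_{L^q_v}$.
\item[\rm(ii)] If $\omega\in RH_s$ and $(\omega,v)\in\mathcal W(q_0,q_0)$ for some $q_0\in(1,q/p_2)$, then $\|F\|_{L^{q,t}_\omega}\le C\|f\|_{L^{q,t}_v}$.
\item[\rm(iii)] If $\theta\in(nq/p_3,n]$, then $\|F\|_{L^{q,t;\theta}}\le C\|f\|_{L^{q,t;\theta}}$.
\item[\rm(iv)] Let $p_2<p_-\le p_+<p_3$, and let $\cm$ be bounded on $L^{p(\cdot)/p_2}$. If $p_3<\infty$, assume also that
\begin{equation}\label{dual}
h\mapsto[\cm(|h|^z)]^{1/z}\ \text{ is bounded on }L^{(p(\cdot)/p_2)'}\text{ for some }z\in((p_3/p_2)',\infty).
\end{equation}
Then $\|F\|_{L^{p(\cdot)}}\le C\|f\|_{L^{p(\cdot)}}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $F$ and $f$ be as in Theorem \ref{t1} with $\gamma\in(0,1)$, and assume \eqref{decay}. Let $q\in(\max\{p_1,p_2\},p_3)$ satisfy $q(1-\gamma)>p_2$, and put $1/p:=1/q+\gamma/p_2$.
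\begin{itemize}
\item[\rm(i)] If $\omega\in RH_s$ for some $s\in((p_3/q)',\infty]$ and $(\omega,v)\in\mathcal W(p/p_2,q/p_2)$, then $\|F\|_{L^q_\omega}\le C\|f\|_{L^p_v}$.
\item[\rm(ii)] If $\theta\in(nq/p_3,n]$ and $\widetilde\theta:=n-\frac pq(n-\theta)$, then $\|F\|_{\cm^\theta_q}\le C\|f\|_{\cm^{\widetilde\theta}_p}$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{t2} and \ref{t3} contain two assumptions that are not printed in \cite{yy}. The statements are false without either of them; see Section \ref{s4}.
\begin{itemize}
\item[(i)] The first is \eqref{decay}. To reach \cite[(3.11)]{yy}, the integral $\int_0^T\lambda^{q/p_1-1}\omega(E(\lambda))\,d\lambda$ is subtracted from both sides of an inequality, so it is tacitly taken to be finite. This finiteness implies \eqref{decay}, by Proposition \ref{needdecay}.
\item[(ii)] The second is \eqref{dual}, when $p_3<\infty$. The extrapolation theorem \cite[Theorem 2.14]{cw17} invoked in \cite{yy} requires $p(\cdot)$ to be log-H\"older continuous, locally and at infinity. For such exponents \eqref{dual} holds with any $z\in((p_3/p_2)',(p_+/p_2)')$, because $\cm$ is bounded on $L^{e(\cdot)}$ for every log-H\"older exponent with $1<e_-\le e_+<\infty$ (see \cite{cf13}).
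\end{itemize}
\end{remark}

Section \ref{s2} contains the whole proof of Theorem \ref{t1}, and Section \ref{s3} the proofs of Theorems \ref{t2} and \ref{t3}. Section \ref{s4}, which is not used in these proofs, justifies the two added assumptions.

We end with some conventions. We write $X\ls Y$ for $X\le CY$, $q'$ for the conjugate exponent of $q$, $\omega(A):=\int_A\omega$, and $\tau B$ for the ball concentric with $B$ and of $\tau$ times its radius. The union of a family $\cb$ of balls is $\bigcup\cb$. Means of non-negative functions may be infinite. Throughout,
$$\sigma:=1-\frac1s,\qquad G:=|F|^{p_1},\qquad u:=[\cm(G)]^{1/p_1},\qquad g:=[\cm_\gamma(|f|^{p_2})]^{1/p_2}.$$

\section{Proof of Theorem \ref{t1}}\label{s2}

We use two textbook facts (see \cite{g14}). By Vitali's lemma, every finite family of balls has a disjoint subfamily $\{B_i\}$ such that each ball of the family lies in some $3B_i$. Consequently, $|\{\cm(h)>\Lambda\}|\le3^n\Lambda^{-1}\|h\|_{L^1}$.

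For $\omega\in RH_s$, H\"older's inequality gives
\begin{equation}\label{RH}
\omega(A)\le[\omega]_{RH_s}(|A|/|B|)^\sigma\omega(B)\qquad\text{for all measurable }A\subset B.
\end{equation}
Fixing $A$ and enlarging $B$ shows that $\omega(\rn)=\infty$. Taking $A=B\setminus\tau B$ with $\tau<1$ close to $1$ gives $\omega(B)\le2\omega(\tau B)$, and hence $\omega(3B)\ls\omega(B)$.

The first lemma concerns an arbitrary function.

\begin{lemma}\label{cover}
Let $\omega\in RH_s$, let $h\ge0$ be measurable, and let $\Lambda>0$ and $\delta\in(0,1]$. Let $\cb$ be a finite family of balls on each of which the mean of $h$ exceeds $\Lambda$. Then there is a finite family $\cb^*$ of balls $\tau b$, with $b\in\cb$ and $\tau\ge\delta^{-1/n}$, on each of which the mean of $h$ exceeds $\delta\Lambda$, such that
$$\omega\left(\bigcup\cb\right)\le C_3\,\delta^\sigma\,\omega\left(\bigcup\cb^*\right).$$
Here $C_3$ depends only on $n$, $s$, and $[\omega]_{RH_s}$.
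\end{lemma}

\begin{proof}
For $b\in\cb$, the mean of $h$ over $\delta^{-1/n}b$ exceeds $\delta\Lambda$. Keep tripling this ball as long as that remains true. If the process never stops for some $b$, then one sufficiently large dilate of $b$ serves as $\cb^*$, since $\omega(\rn)=\infty$. Otherwise, apply Vitali's lemma to the final balls. This gives disjoint balls $B_i$ such that every $b\in\cb$ lies in some $3B_i$ and
$$\fint_{3B_i}h\le\delta\Lambda<\fint_{B_i}h.$$
Let $A_i$ be the union of those $b\in\cb$ that lie in $3B_i$. Since $\cm(h\one_{3B_i})>\Lambda$ on $A_i$, we have $|A_i|\le3^n\delta|3B_i|$. By \eqref{RH},
$$\omega\left(\bigcup\cb\right)\le\sum_i\omega(A_i)\ls\delta^\sigma\sum_i\omega(3B_i)\ls\delta^\sigma\sum_i\omega(B_i).$$
Thus $\cb^*:=\{B_i\}$ has the required properties.
\end{proof}

The second lemma is the only place where \eqref{HR} and \eqref{HF} are used.

\begin{lemma}\label{trunc}
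Let $F$ and $f$ be as in Theorem \ref{t1}, $r\in(1,p_3/p_1)$, and $C_0:=2^{p_1+1}+2^r(4C_1)^{rp_1}$. Suppose that $\beta>0$ and $\kappa\in(0,1]$ satisfy
\begin{equation}\label{small}
\epsilon+C_2\kappa^{1/p_1}\le\beta^{(1-r)/p_1}.
\end{equation}
For $\lambda>0$, put
\begin{equation}\label{choice}
\Lambda:=\beta\lambda/2,\qquad h:=G\one_{\{G>\Lambda\}},\qquad\delta:=C_0\beta^{-r}.
\end{equation}
Then every ball $B$ with $\fint_Bh>\delta\Lambda$ is contained in $E(\lambda)$ or in $D(\kappa\lambda)$.
\end{lemma}

\begin{proof}
At each point of $B$, either $|F|\le2|F_B|$ or $|F|\le2|R_B|$. Since $h\le\min\{G,\Lambda^{1-r}G^r\}$,
$$h\le(2|F_B|)^{p_1}+\Lambda^{1-r}(2|R_B|)^{rp_1}\qquad\text{on }B.$$
If $B$ contains points $x_1\notin E(\lambda)$ and $x_2\notin D(\kappa\lambda)$, then \eqref{HF}, \eqref{small}, \eqref{HR}, and $rp_1<p_3$ yield
\[
\fint_Bh\le2^{p_1}\beta^{1-r}\lambda+\Lambda^{1-r}(4C_1)^{rp_1}\lambda^r=\delta\Lambda.\qedhere
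\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $r\in(a,p_3/p_1)$ and use the notation \eqref{choice}. Choose $\beta_0\ge1$ so that $\delta\le1$ and $C_3\delta^\sigma\le\beta^{-a\sigma}$ for all $\beta\ge\beta_0$. Given such a $\beta$, choose $\epsilon_0$ and $\kappa_0$ so that \eqref{small} holds for $\epsilon<\epsilon_0$ and $\kappa<\kappa_0$.

Any compact set $K\subset E(\beta\lambda)$ is covered by a finite family $\cb$ of balls on which the mean of $G$ exceeds $2\Lambda$. On these balls the mean of $h\ge G-\Lambda$ exceeds $\Lambda$. By Lemmas \ref{cover} and \ref{trunc},
$$\omega(K)\le C_3\delta^\sigma\omega\left(\bigcup\cb^*\right)\le\beta^{-a\sigma}\left[\omega(E(\lambda))+\omega(D(\kappa\lambda))\right].$$
Taking the supremum over $K$ proves \eqref{GL}.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s3}

An elementary summation lemma lets us treat all $t\in(0,\infty]$ together.

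\begin{lemma}\label{sum}
Let $\xi\in(0,1)$. If $N_{q,t}(\varphi_k)\le A\xi^k$ for all $k\ge0$, then $N_{q,t}(\sum_k\varphi_k)\le CA$, where $C$ depends only on $q$, $t$, and $\xi$.
\end{lemma}

\begin{proof}
Put $\psi_k:=\xi^{-kq/2}\varphi_k$. Then $\sum_k\varphi_k\ls\sup_k\psi_k$, and $N_{q,t}(\sup_k\psi_k)$ is at most the $\ell^t$ quasi-norm of the numbers $N_{q,t}(\psi_k)\le A\xi^{k/2}$.
\end{proof}

All parts of Theorems \ref{t2} and \ref{t3} follow from the next one-weight estimate. We prove it by repeating the step of Section \ref{s2} until no balls remain.

\begin{proposition}\label{main}
Let $F$ and $f$ be as in Theorem \ref{t1}, and assume \eqref{decay}. Let $q\in(0,p_3)$, $t\in(0,\infty]$, and $\omega\in RH_s$ with $s\in((p_3/q)',\infty]$. If $\epsilon$ is small enough, then
$$\|F\|_{L^{q,t}_\omega}\le\|u\|_{L^{q,t}_\omega}\le C\|g\|_{L^{q,t}_\omega}.$$
The threshold for $\epsilon$ and the constant $C$ depend only on $n,p_1,p_3,q,t,s,\eta,C_1,C_2$, and $[\omega]_{RH_s}$.
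\end{proposition}

\begin{proof}
The first inequality holds because $|F|\le u$ almost everywhere. For the second, we first observe that, for every ball $B$,
\begin{equation}\label{dilate}
B\subset E(\lambda)\quad\Longrightarrow\quad\fint_{\tau B}G>10^{-n}\lambda\ \text{ for some }\tau\ge1.
\end{equation}
Indeed, each point of $B$ lies in a ball $b$ with $\fint_bG>\lambda$. If one such $b$ is at least as large as $B$, then it lies in the dilate of $B$ with three times the radius of $b$, on which the mean of $G$ exceeds $3^{-n}\lambda$. Otherwise all these balls lie in $3B$. Then $|B|\le3^n\lambda^{-1}\int_{3B}G$, and $\tau=3$ works.

The assumption on $s$ means that $q/\sigma<p_3$. Fix $r\in(1,p_3/p_1)$ with $rp_1>\max\{q/\sigma,1/\eta\}$, and put
$$\delta:=C_0\beta^{-r},\qquad\rho:=C_3\delta^\sigma,\qquad L:=10^n\beta.$$
Choose $\beta\ge1$ so large that $\rho L^{q/p_1}<1$ and $\delta^{\eta p_1}L<1$. Then fix $\kappa$ and the threshold for $\epsilon$ so that \eqref{small} holds.

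Let $\mu>0$, and let $\cb_0$ be a finite family of balls on which the mean of $G$ exceeds $\mu$. We construct finite families $\cb_k$ of balls on which it exceeds $\mu_k:=L^{-k}\mu$. Given $\cb_k$, apply Lemmas \ref{cover} and \ref{trunc} with $\lambda=\mu_k/\beta$, as in the proof of Theorem \ref{t1}. Discard the balls of $\cb_k^*$ that lie in $D(\kappa\lambda)$. The others lie in $E(\lambda)$, and their dilates given by \eqref{dilate} form $\cb_{k+1}$. Then
\begin{equation}\label{step}
\omega\left(\bigcup\cb_k\right)\le\rho\,\omega\left(\bigcup\cb_{k+1}\right)+\rho\,\omega(D(\kappa\mu_k/\beta)).
\end{equation}

Every ball of $\cb_k$ has the form $\tau b$ with $b\in\cb_0$ and $\tau\ge\delta^{-k/n}$. By \eqref{decay},
$$L^{-k}\mu<\fint_{\tau b}G\le C'\tau^{-n\eta p_1}\le C'\delta^{k\eta p_1},$$
where $C'$ depends on $F$ and $\cb_0$ but not on $k$. Since $\delta^{\eta p_1}L<1$, the family $\cb_k$ is empty for large $k$. Iterating \eqref{step} therefore leaves no remainder. Taking the supremum over $\cb_0$ and writing $\mu=\lambda^{p_1}$, we obtain
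$$\omega(\{u>\lambda\})\le\sum_{k=0}^\infty\rho^{k+1}\omega\left(\left\{(\beta L^k/\kappa)^{1/p_1}g>\lambda\right\}\right)\qquad\text{for all }\lambda>0.$$
The value of $N_{q,t}$ on the $k$th term is a fixed multiple of $(\rho L^{q/p_1})^{k/q}\|g\|_{L^{q,t}_\omega}$. Lemma \ref{sum} completes the proof.
\end{proof}

It remains to estimate the maximal function $g$ of the datum. As in \cite{yy}, this is done with the classical theorem of P\'erez; see \cite[Theorem 1.2]{p95} and \cite[Theorem 2.11]{p94}.

\begin{lemma}[P\'erez]\label{perez}
Let $1<P\le Q<\infty$, $\gamma=1/P-1/Q$, and $(\omega,v)\in\mathcal W(P,Q)$. Then $\cm_\gamma$ maps $L^P_v$ to $L^Q_\omega$, with a bound depending only on $n,P,Q,\Phi$, and the supremum in \eqref{bump}.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t2}{\rm(i)}, \ref{t2}{\rm(ii)}, and \ref{t3}{\rm(i)}]
For both parts (i), combine Proposition \ref{main}, where $t=q$, with Lemma \ref{perez} applied to $|f|^{p_2}$.

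In Theorem \ref{t2}(ii), $\cm$ maps $L^{q_0}_v$ to $L^{q_0}_\omega$ by Lemma \ref{perez}. It also maps $L^\infty(v\,dx)$ to $L^\infty(\omega\,dx)$, because \eqref{bump} forces $v>0$ almost everywhere. By Marcinkiewicz interpolation \cite[Theorem 1.4.19]{g14}, it maps $L^{q/p_2,t/p_2}_v$ to $L^{q/p_2,t/p_2}_\omega$. Hence $\|g\|_{L^{q,t}_\omega}\ls\|f\|_{L^{q,t}_v}$, and Proposition \ref{main} applies.
\end{proof}

For Morrey spaces we use truncated power weights, following Mengesha and Phuc \cite{mp12} and \cite{yy}.

\begin{proof}[Proof of Theorems \ref{t2}{\rm(iii)} and \ref{t3}{\rm(ii)}]
In the first case put $(p,\widetilde t,\widetilde\theta):=(q,t,\theta)$, and in the second put $(t,\widetilde t):=(q,p)$. Choose $\alpha$ and $s$ with
$$n-\theta<\alpha<n(1-q/p_3),\qquad(p_3/q)'<s<n/\alpha.$$
Given $B=B(x,R)$, let $\omega(y):=(1+|y-x|/R)^{-\alpha}$ and $v:=\omega^{p/q}$. Since $\alpha s<n$, the weight $\omega^s$ is a standard $A_1$ weight: $(\fint_b\omega^s)^{1/s}\ls\inf_b\omega$ for all balls $b$, uniformly in $x$ and $R$. Hence $\omega\in RH_s$, and $(\omega,\omega^{P/Q})\in\mathcal W(P,Q)$ for all $1<P\le Q<\infty$, with $\Phi(y)=y^{2P'}$ and uniform constants. The parts already proved give
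$$\|F\one_B\|_{L^{q,t}}\ls\|F\|_{L^{q,t}_\omega}\ls\|f\|_{L^{p,\widetilde t}_v}.$$
Moreover,
$$v(\{|f|>\lambda\})\ls\sum_{k=0}^\infty2^{-k\alpha p/q}\,|\{|f|>\lambda\}\cap2^kB|.$$
Since $(n-\widetilde\theta)/p=(n-\theta)/q$, the value of $N_{p,\widetilde t}$ on the $k$th term is at most
$$2^{-k\alpha/q}(2^kR)^{(n-\theta)/q}\|f\|_{L^{p,\widetilde t;\widetilde\theta}}.$$
As $\alpha>n-\theta$, Lemma \ref{sum} yields $\|F\one_B\|_{L^{q,t}}\ls R^{(n-\theta)/q}\|f\|_{L^{p,\widetilde t;\widetilde\theta}}$, which is the assertion.
\end{proof}

For variable exponents we use the Rubio de Francia iteration, as in \cite{cfmp}, and the following result of Diening \cite[Theorem 8.1]{d05}.

\begin{lemma}[Diening]\label{diening}
If $1<e_-\le e_+<\infty$ and $\cm$ is bounded on $L^{e(\cdot)}$, then $\cm$ is bounded on $L^{e'(\cdot)}$, and also on $L^{e'(\cdot)/z}$ for some $z>1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(iv)}]
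By Lemma \ref{diening}, \eqref{dual} also holds when $p_3=\infty$. Let $X:=L^{p(\cdot)/p_2}$ and $X':=L^{(p(\cdot)/p_2)'}$. Denote the sublinear operator in \eqref{dual} by $S$, and its norm on $X'$ by $A$. For $h\ge0$ with $\|h\|_{X'}=1$, put
$$\omega:=\sum_{k=0}^\infty(2A)^{-k}S^kh.$$
Then $h\le\omega$, $\|\omega\|_{X'}\le2$, and $S\omega\le2A\omega$. The last inequality gives $[\omega]_{RH_z}\le2A$. Proposition \ref{main} with $q=t=p_2$ and $s=z$, followed by H\"older's inequality, shows that
$$\int_{\rn}u^{p_2}h\le\int_{\rn}u^{p_2}\omega\ls\int_{\rn}\cm(|f|^{p_2})\,\omega\ls\|\cm(|f|^{p_2})\|_X\ls\|f\|^{p_2}_{L^{p(\cdot)}}.$$
Taking the supremum over $h$ gives $\|F\|_{L^{p(\cdot)}}\le\|u\|_{L^{p(\cdot)}}\ls\|f\|_{L^{p(\cdot)}}$.
\end{proof}

\section{On the Assumptions \eqref{decay} and \eqref{dual}}\label{s4}

Let $Y$ be the space in which $F$ is measured in any part of Theorem \ref{t2} or \ref{t3}. The proofs above bound $\|u\|_Y$, and not only $\|F\|_Y$. We first show that \eqref{decay} is necessary for $\|u\|_Y$ to be finite, and that the exponent $1/p_3$ cannot be lowered.

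\begin{proposition}\label{needdecay}
\begin{itemize}
\item[\rm(i)] If $\min\{u,1\}\in Y$, then \eqref{decay} holds with $\eta=\sigma/q$ in the weighted cases, $\eta=\theta/(nq)$ in the Morrey cases, and $\eta=1/p_+$ in the variable exponent case.
\item[\rm(ii)] If $\eta=0$ or $0<\eta<1/p_3$, then $F(x):=(1+|x|)^{-n\eta}$ and $f:=0$ satisfy \eqref{HR}, \eqref{HF} with $\epsilon=0$, and the bound in \eqref{decay}. All conclusions of Theorems \ref{t2} and \ref{t3} fail for this pair.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $m(R)$ be the left-hand side of \eqref{decay}. Since $u\ge m(R)$ on $B(0,R)$,
$$\min\{m(R),1\}\,\|\one_{B(0,R)}\|_Y\le\|\min\{u,1\}\|_Y.$$
For large $R$ we have $\|\one_{B(0,R)}\|_Y\gtrsim R^{n\eta}$, by \eqref{RH} in the weighted cases and by the definitions in the others. In each case $\eta>1/p_3$.

(ii) Take $F_B:=0$ and $R_B:=F$. Either $F$ is constant or $F^{p_3}$ is an $A_1$ weight, so $(\fint_BF^{p_3})^{1/p_3}\ls\inf_BF$. This gives both \eqref{HR} and the bound in \eqref{decay}.
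\end{proof}

To discuss \eqref{dual}, we use an example of Lerner \cite{l10}: there are an exponent $e(\cdot)$ with $1<e_-\le e_+<\infty$ and a number $z\in(1,e_-)$ such that $\cm$ is bounded on $L^{e(\cdot)}$ but not on $L^{e(\cdot)/z}$.

\begin{proposition}
Theorem \ref{t2}{\rm(iv)} is false without \eqref{dual}, even for $p_1=p_2=1$, $\epsilon=0$, and $F\in L^1$.
\end{proposition}

\begin{proof}
With $e(\cdot)$ and $z$ as above, let $p(\cdot):=e'(\cdot)$ and choose $p_3\in(p_+,z')$. By Lemma \ref{diening}, $\cm$ is bounded on $L^{p(\cdot)}$. Suppose that the conclusion of Theorem \ref{t2}(iv) holds.

Let $\mathcal Q$ be a finite subset of a dyadic grid, and let $E_Q\subset Q$, $Q\in\mathcal Q$, be disjoint measurable sets. Let $h\ge0$ be bounded with compact support. Choose $\varphi_Q\ge0$, supported in $Q$, with
$$\fint_Q\varphi_Q^{z'}=1\quad\text{and}\quad\fint_Qh\varphi_Q=\left(\fint_Qh^z\right)^{1/z},$$
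and put $\psi_Q:=\one_Q[\cm(\varphi_Q^{z'})]^{1/z'}\ge\varphi_Q$. Kolmogorov's inequality gives $\fint_Q\psi_Q\ls1$. By the Coifman--Rochberg theorem, a power in $(0,1)$ of an almost everywhere finite maximal function is an $A_1$ weight, with a constant depending only on $n$ and the power (see \cite{g14} for both facts). Since $p_3<z'$, it follows that
$$\left(\fint_P\psi_Q^{p_3}\right)^{1/p_3}\ls\fint_P\psi_Q\qquad\text{for every cube }P\subset Q.$$

For $0\le f\in L^{p(\cdot)}$, define
$$F:=\sum_{Q\in\mathcal Q}\frac{\psi_Q}{|Q|}\int_{E_Q}f\in L^1.$$
On a cube $P$ of the grid, write $F=F_P+R_P$, where $F_P$ collects the terms with $Q\subsetneq P$ and $R_P$ those with $Q\supset P$. The disjointness of the sets $E_Q$ and Minkowski's inequality give
$$\fint_PF_P\ls\fint_Pf,\qquad\left(\fint_PR_P^{p_3}\right)^{1/p_3}\ls\fint_PF.$$
Every ball is covered by at most $2^n$ disjoint grid cubes of comparable size. Hence \eqref{HR} and \eqref{HF} hold with $\epsilon=0$ and constants depending only on $n$, $z$, and $p_3$. Therefore
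$$\int_{\rn}f\sum_{Q\in\mathcal Q}\one_{E_Q}\left(\fint_Qh^z\right)^{1/z}\le\int_{\rn}Fh\ls\|f\|_{L^{p(\cdot)}}\|h\|_{L^{e(\cdot)}}.$$
Choose the sets $E_Q$ so that the sum on the left equals $\max_{Q\in\mathcal Q}\one_Q(\fint_Qh^z)^{1/z}$. By duality and monotone convergence, the dyadic version of $h\mapsto[\cm(|h|^z)]^{1/z}$ is bounded on $L^{e(\cdot)}$. Since $\cm$ is dominated by a constant times the sum of the maximal operators of $3^n$ shifted dyadic grids, $\cm$ is bounded on $L^{e(\cdot)/z}$. This contradicts the choice of $e(\cdot)$ and $z$.
\end{proof}

\end{document}
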